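# The Complexity and the Decidability Boundary of Reachable Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yorsh, Rabinovich, Sagiv, Meyer and Bouajjani proved that $\mathit{LRP}_2$, a logic for invariants of linked data-structures, is decidable, and left its exact complexity open. We prove that it is 2EXPTIME-complete. The upper bound holds for a larger logic, with regular paths inside patterns, pointers to designated nodes, and transitive fields.

We identify a width measure on patterns that governs the complexity. For bounded width the problem is EXPTIME-complete, and this covers the verification examples of the original paper. We also classify all shapes of equality and edge patterns: adding a shape to $\mathit{LRP}_2$ either preserves 2EXPTIME-completeness or makes the logic undecidable.

## 1 Introduction

An invariant of a pointer program typically says that every object reached along certain paths has a neighborhood of a certain form. Checking such invariants automatically calls for a decidable logic with reachability. The logic should be interpreted over arbitrary graphs, since a program may break the shape of a structure before restoring it.

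The Logic of Reachable Patterns, $\mathit{LRP}$, was designed for this purpose [1]. It is undecidable, but the main theorem of [1] gives a decidable fragment $\mathit{LRP}_2$. In this fragment a pattern may equate nodes at distance at most two, or require an edge between nodes at distance at most one.

Two questions remain. The first is the cost of deciding $\mathit{LRP}_2$. It is asserted in [1], without proof, to be elementary and at least doubly exponential, and tight bounds are left open. The second is how far the restrictions on patterns can be relaxed. We answer both:

- Satisfiability of $\mathit{LRP}_2$ is **2EXPTIME-complete**, also on well-formed heaps (Theorem 4).
- The same bound holds for a larger logic $\mathit{LRP}_{loc}$, whose patterns may contain regular paths and edges to constants (Theorem 2). Transitive fields can be added (Proposition 1).
- For formulas of size $n$ whose patterns are clauses of width at most $b$, where $b\ge2$, time $2^{n^{O(b)}}$ suffices and time $2^{n^{b-\varepsilon}}$ does not. This gives an **EXPTIME/2EXPTIME dichotomy** for minor-closed classes of patterns (Theorem 4).
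- We determine **exactly which shapes** of equality and edge patterns can be added to $\mathit{LRP}_2$ without losing decidability (Theorem 5).

Section 2 defines the ambient logic and proves the undecidability results. Section 3 introduces $\mathit{LRP}_{loc}$ and width. Section 4 gives the decision procedure and the lower bounds. Section 5 treats extensions and limitations, and Section 6 discusses related work.

## 2 The $\mathit{LRP}^*$ Logic

### 2.1 Syntax of $\mathit{LRP}^*$

A vocabulary has finite sets $C$ of constants, $U$ of unary relation symbols, and $F$ of binary relation symbols, called *fields*. A *graph* is a structure for such a vocabulary.

A *step* is a field $f$ or its converse $f^-$, with $(f^-)^-=f$. A *routing expression* $R$ is a regular expression over steps and the tests $u,\neg u,c,\neg c$, for $u\in U$ and $c\in C$. A test relates a node to itself if the node passes it. Thus $R$ denotes a binary relation, written $x\xrightarrow{R}y$.

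**Definition 1 (Syntax).** A *constraint* is a sentence $\forall\bar v.\,N(\bar v)\Rightarrow\psi(\bar v)$, where:

- the *neighborhood* $N$ is a conjunction of *path atoms* $x\xrightarrow{R}y$ between variables;
- the *conclusion* $\psi$ is a Boolean combination of atoms $u(t)$, $t=t'$ and $t\xrightarrow{\alpha}t'$, where $\alpha$ is a step and $t,t'$ are variables or constants.

An $\mathit{LRP}^*$ *formula* is a Boolean combination of constraints.

We identify $t\xrightarrow{\alpha}t'$ with $t'\xrightarrow{\alpha^-}t$. The size of a formula is its number of symbols. We assume that the vocabulary consists of the symbols in the formula and includes a constant.

*Shorthands.* A *pattern* $p$ is an implication $N\Rightarrow\psi$ with a central variable $v_0$. The constraint $c[R]p$ is obtained by adding to $N$ the atom $v\xrightarrow{c.R}v_0$, with $v$ new. We write $c\langle R\rangle c'$ for $\neg\, c[R.c']\mathit{false}$, and $\Sigma$ for the union of all fields. Two standard patterns are

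$$\mathit{det}_f:\ v_0\xrightarrow{f}v_1\wedge v_0\xrightarrow{f}v_2\Rightarrow v_1=v_2,\qquad \mathit{uns}_f:\ v_1\xrightarrow{f}v_0\wedge v_2\xrightarrow{f}v_0\Rightarrow v_1=v_2 .$$

A *well-formed heap* satisfies $c[\Sigma^*]\mathit{det}_f$ and $\mathit{null}\langle f\rangle\mathit{null}$ for all $c\in C$ and $f\in F$.

*The logics of [1].* In $\mathit{LRP}$, every constraint has the form $c[R]p$. The neighborhood $N$ of $p$ consists of single edges, and the conclusion uses only $v_0$ and the variables of $N$. The *distance* of two variables is their distance in the undirected graph of $N$, possibly $\infty$. In $\mathit{LRP}_2$, every conclusion is one of the following:

- an equality $x=y$ at distance at most 2;
- an edge $x\xrightarrow{f}y$ at distance at most 1;
- a formula in which atoms occur only negatively.

### 2.2 Properties of $\mathit{LRP}^*$

Take an $\mathit{LRP}$ pattern with conclusion $x=y$ or $x\xrightarrow{f}y$, and erase its field names. The result is an *equality shape* or an *edge shape*. Its distance $d$ is the distance of $x$ and $y$.

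**Theorem 1 (Undecidability).** *Satisfiability is undecidable, both on all graphs and on well-formed heaps, if $\mathit{LRP}_2$ is extended by any one of the following:*

*(a) the patterns of one equality shape with $3\le d<\infty$;*

*(b) the patterns of one edge shape with $2\le d\le\infty$;*

*(c) the single pattern $\mathit{true}\Rightarrow v_0\xrightarrow{\mathsf{sp}}\mathit{null}$, for a field $\mathsf{sp}$.*

*Proof.* We use rectangle tiling (see [4]). Given a finite set $\Theta$, relations $H,V\subseteq\Theta^2$ and tiles $\theta_0,\theta_1$, it is undecidable whether some rectangle with at least two rows has a tiling that respects $H$ horizontally and $V$ vertically, starts with $\theta_0$, and has $\theta_1$ in the opposite corner.

Add a letter $\sharp$, and add $(\sharp,\sharp)$ to $V$. A *row* is a nonempty $H$-respecting word followed by $\sharp$. Let $L_1$ be the set of rows starting with $\theta_0$. Let $L_2$ be the set of concatenations of rows ending with $\theta_1\sharp$. Both are regular. A tiling exists if and only if:

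$(*)$ some word $w_0\dots w_{L-1}$ consists of a word of $L_1$, of length $p$, followed by a word of $L_2$, and $(w_i,w_{i+p})\in V$ for all $i<L-p$.

Indeed, the condition on $\sharp$ forces all rows to have length $p$.

*The base formula.* The letters become unary symbols. The fields are $\mathsf{nx},\mathsf{up},\mathsf{dg}$, a field $\hat f$ for each of these three, and $\mathsf{id},\mathsf{sp},\mathsf{o}$. Obtain $R_j$ from an expression for $L_j$ by replacing each letter $\theta$ with $\theta.\mathsf{up}.\mathsf{up}^-.\mathsf{dg}.\mathsf{dg}^-.\mathsf{nx}$. The $\mathit{LRP}_2$ formula $\Phi$ is the conjunction of:

- $c_0\langle R_1\rangle c_1$, $c_1\langle R_2\rangle c_2$, $c_0\langle\mathsf{up}\rangle c_1$ and $\mathit{null}\langle\mathsf o\rangle\mathit{null}$;
- $c_0[\Sigma^*.\theta.\mathsf{up}.\theta']\mathit{false}$ for $(\theta,\theta')\notin V$;
- $c_0[\Sigma^*]q$ for the patterns $q$ given by $\mathit{uns}_{\mathsf{up}}$, $\mathit{uns}_{\mathsf{dg}}$, $\mathit{true}\Rightarrow v_0\xrightarrow{\mathsf{id}}v_0$, and $v_0\xrightarrow{f}v_1\Rightarrow v_1\xrightarrow{\hat f}v_0$ for $f\in\{\mathsf{nx},\mathsf{up},\mathsf{dg}\}$.

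Call a node *live* if it is $\Sigma^*$-reachable from $c_0$. A graph *obeys* one of the following rules if the rule holds for all walks through live nodes:

$$\begin{array}{ll}
\text{(E1)}\ \ x\xrightarrow{\mathsf{nx}^-.\mathsf{up}^-.\mathsf{dg}}y\Rightarrow x=y, & \text{(E2)}\ \ x\xrightarrow{\mathsf{up}^-.\mathsf{nx}^-.\mathsf{dg}}y\Rightarrow x=y,\\
\text{(F1)}\ \ x\xrightarrow{\mathsf{up}.\mathsf{nx}}y\Rightarrow x\xrightarrow{\mathsf{dg}}y, & \text{(F2)}\ \ x\xrightarrow{\mathsf{nx}^-.\mathsf{dg}}y\Rightarrow x\xrightarrow{\mathsf{up}}y .
\end{array}$$

*A model of $\Phi$ that obeys both E-rules or both F-rules yields $(*)$.* By the $\mathit{uns}$ patterns, the detours in $R_1,R_2$ return to where they start. So there is an $\mathsf{nx}$-walk $x_0,\dots,x_L$ with $x_0=c_0$ and $x_p=c_1$ that spells a word of $L_1L_2$. Each $x_i$ with $i<L$ has an $\mathsf{up}$-successor and a $\mathsf{dg}$-successor.

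We show by induction that $x_i\xrightarrow{\mathsf{up}}x_{i+p}$ for $i<L-p$. The case $i=0$ is part of $\Phi$. Assume it for $i$, with $i+1<L-p$.

- With the F-rules, (F1) gives $x_i\xrightarrow{\mathsf{dg}}x_{i+p+1}$, and (F2) gives the claim for $i+1$.
- With the E-rules, a $\mathsf{dg}$-successor of $x_i$ equals $x_{i+p+1}$ by (E1), and equals an $\mathsf{up}$-successor of $x_{i+1}$ by (E2).

The constraints for $V$ now give $(*)$.

*A word as in $(*)$ yields a heap $G_w$.* Its nodes are $0,\dots,L+p$ and $\mathit{null}$. Node $i<L$ is labelled $w_i$, and $c_0,c_1,c_2$ are $0,p,L$. On the interval, $\mathsf{id},\mathsf{nx},\mathsf{up},\mathsf{dg}$ add $0,1,p,p+1$ wherever this is defined, and $\hat f$ is the converse of $f$. Every node has an $\mathsf{sp}$-edge to $\mathit{null}$, and $\mathit{null}$ has a loop for every field. This heap is well formed and satisfies $\Phi$ and all four rules.

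It remains to give, in each case, constraints that hold in $G_w$ and force a model of $\Phi$ to obey one pair of rules.

*Finite distance.* Let $\alpha_1\dots\alpha_\ell$ be the word of a rule of the appropriate kind, so $\ell\le d$. For $v$ in the component of $x$ in the shape, put $\lambda(v)=\min(\ell,\operatorname{dist}(x,v))$. Label the edges of the shape as follows:

- an edge from level $i-1$ to level $i$ gets $\alpha_i$;
- an edge from level $i$ to level $i-1$ gets $\alpha_i^-$;
- every other edge gets $\mathsf{id}$.

Here $f^-$ is written as the field $\hat f$. Use the conclusion of the rule, and assert the pattern under $c_0[\Sigma^*]$.

A live walk $a_0,\dots,a_\ell$ for the word gives a match $v\mapsto a_{\lambda(v)}$, with all other variables sent to $a_0$. So the pattern forces the rule. In $G_w$, a match sends the component of $x$ either to $\mathit{null}$ or into the interval. In the second case, connectivity shows that the offset of $v$ from $x$ is that of $\alpha_1\dots\alpha_{\lambda(v)}$. Since $\lambda(y)=\ell$, the pattern holds in $G_w$. This proves (a), and (b) for finite $d$.

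*Case (c).* Assert the new pattern under $c_0[\Sigma^*]$. Write (E1) and (E2) with one variable per node of the walk, add the atoms $x\xrightarrow{\mathsf{sp}}z\wedge y\xrightarrow{\mathsf{sp}}z$, and assert them under $c_0[\Sigma^*]$. These are $\mathit{LRP}_2$ patterns, because $x$ and $y$ now have distance 2. They hold in $G_w$. They force the E-rules, since live nodes satisfy the added atoms with $z=\mathit{null}$.

*Edge shapes with $d=\infty$.* Label the edges in the component of $y$ by $\mathsf o$ and the others by $\mathsf{id}$, and conclude $x\xrightarrow{\mathsf{sp}}y$. Assert this under $\mathit{null}[\epsilon]$ if $v_0$ is in the component of $y$, and under $c_0[\Sigma^*]$ otherwise. It holds in $G_w$, where every match has $y=\mathit{null}$. It gives every live node an $\mathsf{sp}$-edge to $\mathit{null}$, so the argument for (c) applies. ∎

## 3 The $\mathit{LRP}_{loc}$ Fragment and its Usefulness

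By Theorem 1(c), an equality must not be derived from two edges that can both be forced to end in a constant. We keep track of such edges with a set of steps.

**Definition 2 (Local formulas).** A formula is *local*, or in $\mathit{LRP}_{loc}$, if there is a set $\Delta$ of steps such that, in each constraint $N\Rightarrow\psi$, every atom that occurs positively in $\psi$ has one of these forms:

- **(P0)** $u(t)$, $t=c$, $x=x$, $x\xrightarrow{\alpha}x$, or $c\xrightarrow{\alpha}c'$.
- **(P1)** $x\xrightarrow{\alpha}c$, with $\alpha\in\Delta$.
- **(P2)** $x\xrightarrow{\beta}y$, where $N$ contains an atom $x\xrightarrow{\alpha}y$ such that $\alpha\in\Delta$ implies $\beta\in\Delta$, and $\alpha^-\in\Delta$ implies $\beta^-\in\Delta$.
- **(P3)** $x=y$, where $N$ contains an atom $x\xrightarrow{\alpha}y$, or contains atoms $x\xrightarrow{\alpha}z$ and $y\xrightarrow{\beta}z$ with $\alpha,\beta$ not both in $\Delta$.

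Here $\alpha,\beta$ are single steps. The atoms of $N$ used in (P2) and (P3) are called *guards*. The rest of $N$ is unrestricted.

Every $\mathit{LRP}_2$ formula is local, with $\Delta=\emptyset$.

**Definition 3 (Width).** A constraint is a *clause* if its conclusion is a disjunction of literals. A formula is *clausal* if all its constraints are clauses.

The *graph of a clause* has a vertex for each variable and for each occurrence of a constant in the conclusion. It has an edge for each path atom and each binary literal.

The *width* of a multigraph is the largest number of edges between the two parts of a partition of a connected component into two connected parts. The width of a clausal formula is the largest width of the graphs of its clauses.

This measure on multigraphs is Figueira's *bridgewidth* [8].

### 3.1 Describing Linked Data-Structures

The patterns in Table 1 of [1] express determinism, absence of sharing, inverse fields and parallel fields. They are conjunctions of clauses of width at most 2. Hence well-formedness, the data-structure specifications of [1], and its verification conditions for list reversal all have width at most 2.

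Section 5 of [1] notes that $\mathit{LRP}_2$ cannot describe a tree whose nodes all point back to the root. The required constraint

$$\mathit{root}[(\mathsf l|\mathsf r)^*](\mathit{true}\Rightarrow v_0\xrightarrow{\mathsf{back}}\mathit{root})$$

is local, with $\Delta=\{\mathsf{back}\}$. The guards of $\mathit{det}_f$ are backward steps. So well-formedness can be conjoined to any local formula whose $\Delta$ contains only forward steps.

Path atoms let a pattern relate distant nodes. For example, the local clause $x\xrightarrow{f.f^*}y\wedge x\xrightarrow{g.g^*}y\Rightarrow\mathit{false}$ says that an $f$-path and a $g$-path from a common node never meet again.

## 4 Decidability of $\mathit{LRP}_{loc}$

**Theorem 2 (Upper bounds).** *A satisfiable local formula has a finite model. Satisfiability of local formulas of size $n$ is decidable in time $2^{2^{O(n\log n)}}$. For local clausal formulas of width at most $b$, where $b\ge1$, it is decidable in time $2^{n^{O(b)}}$.*

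The proof has four steps:

1. Reduce to normal forms (Lemma 1).
2. Find a model that becomes a forest after polynomially many nodes are removed (Theorem 3).
3. Encode such models as trees, on which all literals are computed by small walking automata (Lemma 2).
4. Certify that a clause has no violation by annotating each tree node with $n^{O(b)}$ bits (Lemma 3).

### 4.1 Normal Forms

A *normal form* is a conjunction of clauses and a *ground part*. The ground part consists of literals without variables and of *witness atoms* $c\xrightarrow{R}c'$.

**Lemma 1.** *From a formula $\varphi$ of size $n$ one can compute $2^{O(n)}$ normal forms such that $\varphi$ is satisfiable if and only if one of them is, and each of them implies $\varphi$. Each has $O(n)$ constants, a ground part of size $O(n)$, and $2^{O(n)}$ clauses of size $O(n)$. If $\varphi$ is local, so are the clauses, with the same $\Delta$. If $\varphi$ is clausal, the clauses are among its constraints.*

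*Proof.* Choose truth values for the constraints that make $\varphi$ true. For a false constraint, replace its variables by new constants, keep $N$ as witness atoms, and choose truth values for the atoms of $\psi$ that make $\psi$ false. For a true constraint, put $\psi$ in conjunctive normal form. This preserves the polarity of atoms. ∎

### 4.2 Models Close to Forests

The *Gaifman graph* of a graph is the simple undirected graph obtained by forgetting labels, directions and loops. The next proof refines the split-and-merge construction of [1], with merging done by Stallings folds [6].

**Theorem 3.** *Let a local normal form be satisfiable, and let its witness atoms have word automata with $s$ states in total. Then it has a finite model $G$ with a set $K$ of $O((|C|+s)^3)$ nodes such that the Gaifman graph of $G-K$ is a forest.*

*Proof.* Let $S$ be a model. For each witness atom choose a shortest accepting run in $S$. It repeats no pair of a node and a state. Delete immediate repetitions from its sequence of nodes, obtaining a walk. Together these walks visit each node at most $s$ times.

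Let $K_0$ be the set of nodes named by constants. Let $K_1$ consist of $K_0$ and the nodes that directly precede or follow a node of $K_0$ on a walk. Then $|K_1|\le(2s+1)|C|$.

*Splitting.* Build a simple undirected graph $B$. It has one vertex for each node of $K_1$, and one for each occurrence on a walk of a node outside $K_1$. Join consecutive vertices of each walk, and join all pairs of distinct vertices of $K_0$. Let $h$ send each vertex to its node in $S$. Then:

(i) Adjacent vertices have different images.

(ii) Each node of $K_1$ has exactly one preimage, with which we identify it.

(iii) All neighbors of $K_0$ lie in $K_1$.

(iv) $B$ is connected and $|E(B)|-|V(B)|\le|C|^2+s|K_1|$.

For (iv), the visits to $K_1$ cut the walks into at most $s|K_1|$ segments. Each segment has one more edge than inner vertices.

*Folding.* While two distinct vertices have a common neighbor and the same image, identify them and remove duplicate edges. They are not adjacent by (i), and not in $K_1$ by (ii). Each fold removes one vertex and at least one edge, so (i)–(iv) are preserved. At the end we also have:

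(v) Distinct vertices with a common neighbor have different images.

*The model.* The nodes of $G$ are the vertices of $B$. Constants are interpreted by (ii), and $u(x)$ holds if $u(h(x))$ does. Call $(x,\alpha,y)$ *admissible* if one of the following holds:

- $x=y$, or $x$ and $y$ are adjacent in $B$;
- $\alpha\in\Delta$ and $y\in K_0$;
- $\alpha^-\in\Delta$ and $x\in K_0$.

Put $x\xrightarrow{\alpha}y$ in $G$ if this triple is admissible and $h(x)\xrightarrow{\alpha}h(y)$ in $S$. The definition is invariant under reversing the triple.

The map $h$ preserves edges, and it preserves and reflects tests. So it preserves path atoms. The chosen runs lift to $G$, and $h$ is an isomorphism on $K_0$. Hence the ground part holds in $G$.

Take a clause and an assignment in $G$ that satisfies its neighborhood. The image of the assignment satisfies the neighborhood in $S$, so it satisfies some literal of the conclusion. We show that this literal holds in $G$.

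For a negative literal this follows because $h$ preserves atoms. For (P0) and (P1) it follows from (ii) and the definition of $G$. For (P2), the guard makes $(x,\alpha,y)$ admissible, and then $(x,\beta,y)$ is admissible too.

For (P3) we have $h(x)=h(y)$. By (ii) we may assume $x,y\notin K_1$. If the guard is $x\xrightarrow{\alpha}y$, then $x$ and $y$ are equal or adjacent, and (i) gives $x=y$.

Otherwise the guards are $x\xrightarrow{\alpha}z$ and $y\xrightarrow{\beta}z$, with, say, $\beta\notin\Delta$. Then $z$ is equal or adjacent to $y$, so $z\notin K_0$ by (iii). Hence $z$ is also equal or adjacent to $x$. Now (i) or (v) gives $x=y$.

Finally, by (iv), $B$ is a spanning tree together with at most $|C|^2+s|K_1|+1$ further edges. Let $K$ contain $K_0$ and one end of each further edge. Every edge of $G-K$ is a loop or lies along the spanning tree. ∎

### 4.3 Encoding by Trees

A *tree* is finite, and each node has a letter from an alphabet $\Lambda$, at most one left child and at most one right child.

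A *walking automaton* has an initial state $\iota$ and a final state $\kappa$. Each transition either tests the current letter or makes one of four moves: down to the left or right child, or up from a left or right child. The automaton *relates* $x$ to $y$ if it has a run from $(x,\iota)$ to $(y,\kappa)$.

Fix $k\ge1$. A letter consists of a *name* in $\{0,\dots,k\}$ and a set of *marks*. The possible marks are the symbols of $U\cup C$ and the pairs $(\alpha,i)$, for a step $\alpha$ and $i\in\{1,\dots,k,\mathit{self},\mathit{par}\}$. Say that $y$ *owns* $x$ if the path from $y$ to $x$ is one move down to the left followed by zero or more moves down to the right.

A tree $t$ in which each constant marks exactly one node defines a graph $G(t)$ on the same nodes. Unary symbols and constants are read from the marks. Whether $x\xrightarrow{f}y$ holds is decided by the first case that applies:

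| Case | The edge is present if |
|---|---|
| $y$ has name $i>0$ | $x$ has mark $(f,i)$ |
| $x$ has name $i>0$ | $y$ has mark $(f^-,i)$ |
| $x=y$ | $x$ has mark $(f,\mathit{self})$ |
| $y$ owns $x$ | $x$ has mark $(f,\mathit{par})$ |
| $x$ owns $y$ | $y$ has mark $(f^-,\mathit{par})$ |
| otherwise | never |

**Lemma 2.** *Every graph as in Theorem 3 with $|K|\le k$ is isomorphic to some $G(t)$. Each of the relations $x=y$ and $x\xrightarrow{\alpha}y$ of $G(t)$, and its complement, is computed on $t$ by a walking automaton with $O(k^2)$ states. For a routing expression $R$, $O(|R|k^2)$ states suffice.*

*Proof.* Give the nodes of $K$ distinct positive names, and all other nodes the name 0. Root the forest $G-K$, add the nodes of $K$ as isolated roots, and take the first-child, next-sibling encoding. Ownership is then the parent relation of the forest, and the marks can record every edge.

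An automaton can follow the simple path from $x$ to $y$ by never undoing its last move. With constantly many states it recognizes from the moves whether $x=y$, or one node owns the other, or neither. It guesses the two names and the relevant mark, and tests them at the ends of the path. This determines the case and its outcome, so it works for a relation and for its complement. For $R$, substitute these automata for the steps of a word automaton. ∎

### 4.4 Excluding Matches

A *query* $Q$ is a connected directed multigraph on a vertex set $X$, in which each edge $e$ carries a walking automaton. The state sets are disjoint, and the initial and final states for $e$ are $\iota_e$ and $\kappa_e$. A *match* maps $X$ to tree nodes so that each automaton relates the images of the ends of its edge.

**Lemma 3.** *Let $Q$ have width at most $b$ and $s$ states in total. The trees in which $Q$ has no match are recognized by a nondeterministic bottom-up tree automaton with $|\Lambda|\cdot2^{O(s^2+(s+1)^b)}$ states. It can be built in time polynomial in this bound.*

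*Proof.* A *piece* is a nonempty connected set $A\subseteq X$ whose complement is empty or connected. Let $\partial A$ be the set of edges with exactly one end in $A$, so $|\partial A|\le b$. We use two kinds of *facts*.

A *loop fact* $(q,q')$ is true at a tree node $x$ if there is a run from $(x,q)$ to $(x,q')$.

A *piece fact* $(A,\sigma)$ selects a state $\sigma(e)$ of the automaton of each $e\in\partial A$. It is true at $x$ if some map $h$ from $A$ to tree nodes satisfies all edges inside $A$, and moreover:

- each $e\in\partial A$ with source $a\in A$ has a run from $(h(a),\iota_e)$ to $(x,\sigma(e))$;
- each $e\in\partial A$ with target $a\in A$ has a run from $(x,\sigma(e))$ to $(h(a),\kappa_e)$.

The selected states determine $\partial A$, and hence $A$ up to complement. So there are at most $s^2+2(s+1)^b+1$ facts. The fact $(X,\emptyset)$ is true at a node exactly when $Q$ has a match.

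The following rules infer facts at $x$. In them $y$ is a neighbor of $x$, and $\to$ denotes one transition.

**(R1)** Infer $(q,q)$. Infer $(q,q')$ if $(x,q)\to(x,q')$. Close the loop facts at $x$ under transitivity. Infer $(q,q')$ if $(x,q)\to(y,p)$, the fact $(p,p')$ holds at $y$, and $(y,p')\to(x,q')$.

**(R2)** Infer $(A,\sigma)$ from $(A,\sigma')$ at $y$, provided each $e\in\partial A$ has a state $p$ as follows. If $e$ leaves $A$, then $(y,\sigma'(e))\to(x,p)$ and $(p,\sigma(e))$ holds at $x$. If $e$ enters $A$, then $(\sigma(e),p)$ holds at $x$ and $(x,p)\to(y,\sigma'(e))$.

**(R3)** Let $A$ be partitioned into a set $A_0$ of at most one vertex and pieces $A_1,\dots,A_r$. Let $\tau$ select a state for each edge that meets $A$ and does not lie inside one of $A_1,\dots,A_r$. Infer $(A,\tau|_{\partial A})$ from these facts at $x$:

- $(A_i,\tau|_{\partial A_i})$ for $1\le i\le r$;
- $(\iota_e,\tau(e))$ for each $e$ with source in $A_0$;
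- $(\tau(e),\kappa_e)$ for each $e$ with target in $A_0$.

The rules preserve truth, by concatenation of runs. In (R3), the vertex of $A_0$ is mapped to $x$. We claim that true loop facts and true facts about pieces $A\ne X$ are derivable, and that $(X,\emptyset)$ is derivable somewhere if $Q$ has a match.

For loop facts, use induction on the length of the run and cut it at its returns to $x$. An excursion that leaves through $y$ returns through $y$, so (R1) suffices.

Let $(A,\sigma)$, with $A\ne X$, be true at $x$ by a map $h$. Let $I\subseteq A$ be the nonempty set of vertices incident with $\partial A$. We use induction on $|A|$, and then on the distance from $x$ to $h(I)$. A *branch* is a component of the tree minus $x$.

*Case 1: $h(I)$ lies in one branch.* Let $y$ be the neighbor of $x$ in that branch. Cut each run that leaves $A$ just before it first reaches $x$. Cut each run that enters $A$ just after it last leaves $x$. This gives a fact $(A,\sigma')$ true at $y$ by the same $h$, at smaller distance. Apply induction and (R2).

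*Case 2: $h(a)=x$ for some $a\in I$.* Put $A_0=\{a\}$, and let $A_1,\dots,A_r$ be the components of $A\setminus\{a\}$. Each is a piece, because $a$ is adjacent to $X\setminus A$ and to every other component. Extend $\sigma$ to $\tau$ as follows. The run of an edge inside $A$ that is incident with $a$ visits $x$, and we select its state at such a visit. All premises of (R3) are then true, and they are derivable by induction.

*Case 3: there are $a,a'\in I$ whose images lie in different branches.* Among the vertices of $A$ mapped into the branch of $h(a)$, let $P$ be the connected component of $a$. Let $A_2$ be the component of $a'$ in $A\setminus P$, and put $A_1=A\setminus A_2$.

The set $A_1$ is connected, since it consists of $P$ and the other components of $A\setminus P$. Both $A_1$ and $A_2$ are adjacent to $X\setminus A$, so both are pieces. An edge between them has one end in $P$, and its other end is mapped outside the branch of $h(a)$. Its run therefore visits $x$. Extend $\sigma$ by the states at these visits, and apply induction and (R3) with $A_0=\emptyset$.

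Finally, if $h$ is a match, take any $a\in X$. The components of $X\setminus\{a\}$ are pieces, so the argument of Case 2 derives $(X,\emptyset)$ at $h(a)$. This proves the claim.

Consequently, $Q$ has no match if and only if the nodes can be labelled by sets of facts so that the labelling is closed under the rules and omits $(X,\emptyset)$. In one direction, take the true facts. In the other, a closed labelling contains every derivable fact.

The tree automaton guesses such a labelling and stores the letter and the facts of the current node. Each rule concerns one node and at most one neighbor, so the transitions can check closure. The instances of the rules can be enumerated in time $2^{O(s^2)}$. ∎

*Proof of Theorem 2.* The finite model property follows from Lemma 1 and Theorem 3. For the algorithm, consider each normal form in turn. It is satisfiable if and only if some $G(t)$ satisfies it, where $k=O(n^3)$. The alphabet has size $2^{n^{O(1)}}$. We intersect tree automata for three kinds of condition.

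First, each constant must mark exactly one node. This takes $2^{O(n)}$ states.

Second, each conjunct of the ground part must hold. By Lemma 2 this says that a walking automaton with $n^{O(1)}$ states relates the root to itself: it walks to the first constant, follows the relation, tests the second constant and walks back. A bottom-up automaton decides this by computing, at each node $x$, the pairs $(q,q')$ joined by a run from $x$ to $x$ inside the subtree of $x$. This takes $2^{n^{O(1)}}$ states.

Third, no clause may be violated. A violation satisfies the neighborhood and the negation of every literal. By Lemma 2, it is a simultaneous match of one query for each component of the graph of the clause. Unary literals and tests for constants only add loops. So the clause holds if and only if one of these queries has no match. Each query has $n^{O(1)}$ states, and Lemma 3 applies.

For $M$ clauses of width at most $b$, the product automaton has $2^{(M+1)n^{O(b)}}$ states. Its emptiness is decidable in time polynomial in its size. In the clausal case $M\le n$. In general $M\le2^{O(n)}$ and $b=O(n)$. ∎

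### 4.5 Complexity

An $\mathit{LRP}_2$ formula cannot directly require every node to have children. We obtain this effect from a single witness that performs a depth-first traversal. Put ${\downarrow}=(\mathsf l|\mathsf r)$, ${\uparrow}=(\mathsf l^-|\mathsf r^-)$ and $D=(\neg\mathit{leaf}.\mathsf l)^*.\mathit{leaf}$. Let $\mathit{Tree}$ be the conjunction of:

- $\mathit{root}[{\downarrow}^*]p$ for $p\in\{\mathit{det}_{\mathsf l},\mathit{det}_{\mathsf r},\mathit{uns}_{\mathsf l},\mathit{uns}_{\mathsf r}\}$;
- $\mathit{root}[{\uparrow}]\mathit{false}$ and $\mathit{root}[{\downarrow}^*.(\mathsf l.\mathsf r^-\mid\mathsf r.\mathsf l^-\mid\mathit{leaf}.{\downarrow})]\mathit{false}$;
- $\mathit{root}\langle D.((\mathsf r^-)^*.\mathsf l^-.\mathsf r.D)^*.(\mathsf r^-)^*\rangle\mathit{root}$.

**Lemma 4.** *In a model of $\mathit{Tree}$, the nodes ${\downarrow}^*$-reachable from $\mathit{root}$ form a finite full binary tree. Its leaves are its nodes labelled $\mathit{leaf}$, and ${\uparrow}$ leads only to parents. Conversely, every such tree satisfies $\mathit{Tree}$.*

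*Proof.* By the first two items, the root has no incoming $\mathsf l$- or $\mathsf r$-edge, and every other reachable node has exactly one. So these nodes form a binary tree, and the witness stays inside it. Nodes labelled $\mathit{leaf}$ have no children.

When the witness first visits a node not labelled $\mathit{leaf}$, it is executing $D$, so it moves to the left child. It must later return by $\mathsf l^-$, since it ends at the root. It then moves to the right child. Thus both children exist and are visited. The finite walk therefore visits the whole tree.

For the converse, use the depth-first traversal. ∎

A *dipole* is a multigraph with two vertices joined by parallel edges.

**Theorem 4 (Complexity).**

*(a) Satisfiability is 2EXPTIME-complete for $\mathit{LRP}_2$ and for $\mathit{LRP}_{loc}$. For $\mathit{LRP}_2$ this also holds on well-formed heaps.*

*(b) For each $b\ge2$, satisfiability of local clausal formulas of width at most $b$ is EXPTIME-complete. It cannot be decided in time $2^{n^{b-\varepsilon}}$ for any $\varepsilon>0$. EXPTIME-hardness already holds for $\mathit{LRP}_2$ with only the patterns $\mathit{det}_f$, $\mathit{uns}_f$ and $\mathit{false}$.*

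*(c) Let $\mathcal G$ be a minor-closed class of multigraphs that contains the triangle. Consider the local clausal formulas whose clause graphs lie in $\mathcal G$. Their satisfiability problem is 2EXPTIME-complete if $\mathcal G$ contains all dipoles, and EXPTIME-complete otherwise.*

*Proof.* The upper bounds follow from Theorem 2. For (c), note that a graph of width greater than $b$ has the dipole with $b+1$ edges as a minor.

For the lower bounds we use the theorem of [5] that $\mathrm{ASPACE}(S)=\bigcup_c\mathrm{DTIME}(c^{S})$ for $S(N)\ge\log N$. Fix a one-tape alternating machine and an input $w$. Write configurations as words of length $2^m$, with the state attached to the scanned symbol. Both ends carry a marker that the head never visits.

Each non-halting configuration has two moves, 0 and 1. Let $\delta_i(a_1,a_2,a_3)$ be the symbol that replaces $a_2$, between $a_1$ and $a_3$, under move $i$. Markers never change.

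*Tiles.* A tile is $(a_1,a_2,a_3,\mu)$. Its *mode* $\mu$ is $\mathit{acc}$ or a pair $(\mu_{\mathsf l},\mu_{\mathsf r})\in\{(0,1),(0,0),(1,1)\}$. If $a_2$ carries a state, the mode is restricted:

- a universal state requires $(0,1)$;
- an existential state requires $(0,0)$ or $(1,1)$;
- an accepting state requires $\mathit{acc}$;
- a rejecting state is not allowed.

The relation $H$ requires consecutive tiles to overlap correctly and to have equal modes. For $j\in\{\mathsf l,\mathsf r\}$, the relation $V_j$ holds from $(a_1,a_2,a_3,\mu)$ to a tile if $\mu\ne\mathit{acc}$ and the middle symbol of that tile is $\delta_{\mu_j}(a_1,a_2,a_3)$. A *row* is an $H$-respecting word of $2^m$ tiles.

The machine accepts if and only if there is a finite full binary tree of rows such that:

- the middle symbols of the root row spell the initial configuration;
- each inner row is related to its $j$-child by $V_j$, position by position;
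- each leaf row has mode $\mathit{acc}$.

*Rows inside a tree.* Put

$$\mathit{Conf}=(\mathsf r.{\downarrow})^*,\qquad\mathit{Cell}=\mathit{Conf}.\mathsf l.{\downarrow}^m,\qquad\mathit{Next}=\bigcup_{i<m}(\mathsf r^-)^i.\mathsf l^-.\mathsf r.\mathsf l^i .$$

A node reached by $\mathit{Conf}$ represents a row. Its left subtree is complete of depth $m$, and the leaves of that subtree are the cells. Its right child is a leaf or the parent of the two successor rows. The expression $\mathit{Next}$ leads from a cell to the next cell of the same row.

Let $\mathit{addr}(i)\in\{\mathsf l,\mathsf r\}^m$ be the address of position $i$, counting from 0. Conjoin to $\mathit{Tree}$ the constraints $\mathit{root}[R]\mathit{false}$ for the following $R$:

1. $\mathit{Conf}.(\epsilon\mid\mathsf l.{\downarrow}^i).\mathit{leaf}$ for $i<m$, and $\mathit{Cell}.\neg\mathit{leaf}$.
2. $\mathit{Cell}.\neg\theta_1.\cdots.\neg\theta_t$, where $\theta_1,\dots,\theta_t$ are all the tiles.
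3. $\mathit{Cell}.\theta.\mathit{Next}.\theta'$ for $(\theta,\theta')\notin H$.
4. $\mathit{Conf}.\mathsf r.\mathit{leaf}.\mathsf r^-.\mathsf l.{\downarrow}^m.\theta$ for $\theta$ of mode other than $\mathit{acc}$.
5. $\mathsf l.\mathit{addr}(i).\theta$ for $i\le|w|$ or $i=2^m-1$, and $\theta$ with the wrong middle symbol for position $i$ of the initial configuration.
6. $\mathsf l.\mathit{addr}(|w|).\mathit{Next}.\mathit{Next}^*.\theta.\mathit{Next}$ for $\theta$ with a non-blank middle symbol.

The size so far is $O(|w|m+m^2)$. We enforce the relations $V_j$ in one of two ways, using one constraint for each $j$ and each $(\theta,\theta')\notin V_j$.

*First way, in $\mathit{LRP}_2$.* Add a parent field $\mathsf p$ by the constraints $\mathit{root}[{\downarrow}^*](v_0\xrightarrow{f}v_1\Rightarrow v_1\xrightarrow{\mathsf p}v_0)$ for $f\in\{\mathsf l,\mathsf r\}$. Under $\mathit{root}[\mathit{Conf}]$, assert the negative pattern with neighborhood

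$$v_0\xrightarrow{\mathsf l}x_0\wedge v_0\xrightarrow{\mathsf r}z\wedge z\xrightarrow{j}z'\wedge z'\xrightarrow{\mathsf l}y_0\wedge\bigwedge_{i=1}^m\bigl(x_i\xrightarrow{\mathsf p}x_{i-1}\wedge y_i\xrightarrow{\mathsf p}y_{i-1}\bigr)$$

and conclusion

$$\neg\Bigl(\theta(x_m)\wedge\theta'(y_m)\wedge\bigwedge_{i=1}^m\ \bigvee_{f\in\{\mathsf l,\mathsf r\}}\bigl(x_{i-1}\xrightarrow{f}x_i\wedge y_{i-1}\xrightarrow{f}y_i\bigr)\Bigr).$$

*Second way, by a dipole with $b$ edges.* Divide the $m$ address positions into $b$ blocks of at most $\lceil m/b\rceil$ positions. For an assignment $\beta$ of $\mathsf l$ or $\mathsf r$ to the positions of a block, let $W_\beta$ be the concatenation of $m$ factors that follows $\beta$ on the block and is ${\downarrow}$ elsewhere. Let $W_\beta^-$ be its converse. For the $i$-th block put

$$R_i=\theta.\Bigl(\bigcup_\beta W_\beta^-.\mathsf l^-.\mathsf r.j.\mathsf l.W_\beta\Bigr).\theta' .$$

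Assert $\bigwedge_{i\le b}x\xrightarrow{R_i}y\Rightarrow\mathit{false}$. This clause has size $O(bm2^{\lceil m/b\rceil})$.

Both versions forbid $\theta$ and $\theta'$ at equal addresses of a row and its $j$-child. So a model yields an accepting tree of rows, by Lemma 4 and by choosing one tile at each cell.

Conversely, an accepting tree of rows gives a model in which only cells carry tiles and $\mathsf p$ is exactly the parent function. Adding an isolated node $\mathit{null}$, with a loop for every field, makes this model a well-formed heap.

*Parameters.* For (a), take an exponential-space machine, $m$ polynomial in $|w|$, and the first way.

For EXPTIME-hardness, take a polynomial-space machine, $m=O(\log|w|)$, and the second way with $b=1$. The last clause can then be written as $\mathit{root}[\mathit{Cell}.R_1]\mathit{false}$.

For the time bound in (b), take a language in $\mathrm{DTIME}(2^{|w|^b})$ and $m=b\log|w|+O(1)$. The second way gives a formula of width at most $b$ and size $O(|w|\log|w|)$. An algorithm running in time $2^{n^{b-\varepsilon}}$ would contradict the time hierarchy theorem.

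For (c), assert $\mathit{det}$ and $\mathit{uns}$ at all nodes instead of under $\mathit{root}[{\downarrow}^*]$. The reduction remains correct. With the second way, every clause graph is now an edge, a triangle or the dipole with $b$ edges. Take $b=1$ for EXPTIME-hardness, and $b=m$ with $m$ polynomial for 2EXPTIME-hardness. ∎

**Theorem 5 (The boundary).** *Extend $\mathit{LRP}_2$ by all patterns whose shapes belong to a set $\mathcal S$. If every equality shape in $\mathcal S$ has distance $0$, $1$, $2$ or $\infty$, and every edge shape in $\mathcal S$ has distance at most 1, then satisfiability is 2EXPTIME-complete. Otherwise it is undecidable. The same holds on well-formed heaps.*

*Proof.* By Theorems 1 and 4, only the upper bound for equalities at distance $\infty$ remains. In a normal form, consider a clause $N\Rightarrow x=y$ with $x$ and $y$ in different components of $N$. The components are matched independently. So if the clause holds and $N$ has a match, then one node is the value of both $x$ and $y$ in every match.

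We may therefore replace the clause by $N\Rightarrow x=c$ and $N\Rightarrow y=c$, with a new constant $c$. This preserves satisfiability and adds $O(n)$ constants in total. The result is local, so the algorithm of Theorem 2 applies. ∎

## 5 Limitations and Further Extensions

Transitivity is an edge pattern of distance 2, and [1] lists it as a limitation of $\mathit{LRP}_2$. It can be admitted for fields that are not used as guards.

**Proposition 1.** *Theorem 2 remains true when some fields are required to be transitive, provided that the formula is local by guards that do not use these fields.*

*Proof.* In each normal form, write the negative ground literals on these fields as clauses. Move the negative literals on these fields from conclusions into neighborhoods, replacing constants by new variables with tests. In all path atoms, replace each step $\alpha$ on such a field by $\alpha.\alpha^*$. The guards are untouched, and the clause graphs change only by loops and by new single-edge graphs.

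A model of the old normal form with transitive fields satisfies the new one. Conversely, take a model of the new one and close these fields transitively. An old path atom holds in the closure exactly when its replacement held before. Positive literals stay true, and the remaining negative literals are unaffected. So the closure satisfies the old normal form. ∎

Irreflexivity is a local clause, so this covers strict partial orders.

Some questions remain outside these results. Theorem 5 classifies conclusions that consist of one atom, as in [1], and does not classify arbitrary non-local Boolean conclusions. Theorem 4(c) concerns neighborhoods with path atoms. The exponent of $n$ in Theorems 2 and 4(b) is determined only up to a constant factor. Properties that need a universal quantifier followed by an existential one are not treated.

## 6 Related Work

The closest work is [1], which generalizes the logic of Benedikt, Reps and Sagiv [3]. The normal form and the splitting and merging of witnesses come from [1]. So does the idea of obtaining undecidability from a path with commuting cross edges. Our encoding and Lemma 3 replace its translation to monadic second-order logic.

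We describe the journal version [2] from recollection, and no proof here depends on it. It admits Boolean conclusions under the same distance bounds, treats patterns with edges to constants, and proves NEXPTIME-hardness. We claim no novelty for Boolean conclusions or for the idea of admitting such edges. We have not compared Definition 2 with its conditions in detail. Theorem 1(c) shows that some condition linking these edges to equality guards is necessary.

Figueira [8] introduced bridgewidth and proved a PSPACE/EXPSPACE dichotomy for containment of conjunctive two-way regular path queries. That result suggested our use of width and of pieces with small boundary. Theorem 4(c) is a counterpart in the presence of positive patterns, which can force models to branch. A related measure, conjunctive width, gives EXPTIME fragments of extensions of PDL [9].

Guarded negation transitive closure logic is 2EXPTIME-complete [10], but $\mathit{det}_f$ lies outside its syntax. Calvanese, Eiter and Ortiz [11] obtain 2EXPTIME bounds for path queries over description logics with counting. They work over possibly infinite models and do not have equalities conditioned on arbitrary patterns.

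Several techniques used here are standard. Certifying the absence of a two-way run by a closed labelling goes back to Vardi [7]. Comparing addresses in adjacent configuration trees is the usual source of 2EXPTIME-hardness for conjunctive queries [12, 13]. Lemma 4 is what makes it available in $\mathit{LRP}_2$. Theorem 1(c) uses the spy-point idea of Blackburn and Seligman [14].

## 7 Conclusions

Satisfiability of $\mathit{LRP}_2$ is 2EXPTIME-complete, and its distance bounds are optimal for every connected shape. The same upper bound accommodates regular paths inside patterns, pointers to constants and transitive fields, under the stated conditions on guards. The second exponential comes from patterns of unbounded width. The patterns used for verification in [1] have width at most 2, and their satisfiability problem is EXPTIME-complete.
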